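\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\past}{\mathbf{i}}
\newcommand{\Zs}{\mathcal{Z}^\star}
\newcommand{\eps}{\varepsilon}

\title{On the necessity of independent sampling for\\ stochastic primal-dual hybrid gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

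\begin{document}
\maketitle

\begin{abstract}
We determine the stationary ergodic samplings under which stochastic primal-dual hybrid gradient (SPDHG) converges on all convex problems: they are exactly the independent ones. For every other such sampling, as well as for random reshuffling and for every deterministic order that sweeps through the blocks, we construct a problem on which the iterates grow exponentially. The construction works for any step sizes and extrapolation weights. The problem has a smooth strongly convex objective and linear constraints, is globally metrically subregular, and satisfies the standard step size rule with any prescribed margin. We then give a variant of SPDHG that makes one additional pass per epoch and converges without replacement. Under random reshuffling it uses the standard step sizes up to an absolute constant, converges almost surely, has an $\mathcal{O}(1/k)$ expected primal-dual gap with optimal dependence on the number of blocks, and converges linearly under metric subregularity.
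\end{abstract}

\section{Introduction}

Stochastic primal-dual hybrid gradient (SPDHG), due to Chambolle et al.~\cite{CERS}, solves
\begin{equation}\label{eq:prob}
\min_{x\in\mathcal X}\ \sum_{i=1}^n f_i(A_ix)+g(x),
\end{equation}
with convex functions $f_i,g$ and linear maps $A_i\colon\mathcal X\to\mathcal Y_i$, by updating one dual block $i_k$ in iteration $k$. Its step sizes depend on the norms $\|A_i\|$ of the individual blocks, and it is widely used in imaging~\cite{EMS,EKLT}.

For independent indices $i_k$, Alacaoglu, Fercoq and Cevher~\cite{AFC} proved three guarantees: almost sure convergence of the iterates, an $\mathcal O(1/k)$ rate for the expected primal-dual gap, and linear convergence under metric subregularity. All three hold with one step size rule, which involves no regularity constant of the problem.

In practice, blocks are often visited in a dependent order. Random reshuffling, which draws a new permutation in each epoch, is the usual choice in machine learning~\cite{Emm}. In tomography, reshuffling and the deterministic Herman--Meyer order~\cite{HM} are standard ways to select subsets~\cite{EKS}. For stochastic gradient descent and coordinate descent, reshuffling has recently been shown to be at least as good as independent sampling in the worst case~\cite{Liu,LiSun}. One would expect SPDHG to tolerate these orders too, at least after its step sizes are reduced by a factor depending on $n$. We show that no such factor exists.

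\subsection{Our contributions}

\paragraph{Dependent sampling} Among stationary ergodic samplings, SPDHG converges on all convex problems if and only if the indices are independent (Corollary~\ref{cor:main}). This follows from a pathwise result, Theorem~\ref{thm:div}: whenever the limiting word frequencies of the index sequence are not those of a mixture of i.i.d.\ sequences, some problem makes SPDHG diverge exponentially. The theorem covers reshuffling, Markov chains and every deterministic sequence of permutations, for each $n\ge2$ and all step sizes.

\paragraph{A convergent variant} We modify SPDHG so that the dual variable is updated once per epoch. Under reshuffling, the new method has all three guarantees of~\cite{AFC}, with step sizes of the same order (Theorems~\ref{thm:as}--\ref{thm:gap}). Its almost sure linear rate requires only local metric subregularity, so it applies to linear programs with unbounded domains. With the step size product reduced by a factor $n$, it converges for every sequence of permutations.

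\medskip
Table~\ref{tab} compares these results with~\cite{AFC}.

\section{Preliminaries}

\subsection{Notation}
The spaces $\mathcal X$ and $\mathcal Y=\prod_i\mathcal Y_i$ are Euclidean, $z=(x,y)\in\mathcal Z=\mathcal X\times\mathcal Y$, $n\geq 2$ and $[n]=\{1,\dots,n\}$. We set $(Ax)_i=A_ix$, $f(y)=\sum_if_i(y_i)$ and $\prox_{\tau h}(v)=\arg\min_x h(x)+\frac1{2\tau}\|x-v\|^2$. The conjugate of $h$ is $h^*$, and \emph{smooth} means having a Lipschitz gradient. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and $d(j)$ is coordinate $j$ of $d\in\R^n$. For a positive definite $S$, the subscript $S$ refers to the inner product $\langle Sz,z'\rangle$. Homogeneity always refers to positive scalars.

\subsection{Solution}
Let $\mathcal L(x,y)=g(x)+\langle Ax,y\rangle-f^*(y)$. Its saddle points form the zero set $\Zs$ of the maximal monotone operator
\[
F(x,y)=\big(\partial g(x)+A^\top y,\ \partial f^*(y)-Ax\big).
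\]
For $\hat z\in\dom g\times\dom f^*$ and $\mathcal B\subseteq\mathcal Z$, the primal-dual gap is
\[
G_{\mathcal B}(\hat z)=\sup_{z\in\mathcal B}\mathcal H(\hat z;z),\qquad \mathcal H(\hat z;z)=\mathcal L(\hat x,y)-\mathcal L(x,\hat y).
\]
The function $\mathcal H(\cdot;z)$ is convex, and the subgradient inequality gives
\begin{equation}\label{eq:subgrad}
\mathcal H(\hat z;z)\ge\langle q,\hat z-z\rangle\qquad\text{for all }q\in F(z).
\end{equation}

\subsection{Metric subregularity}
The operator $F$ is metrically subregular at $z^\star\in\Zs$, with constant $\eta>0$ in the metric $S$, if
\begin{equation}\label{eq:ms}
\dist_S(z,\Zs)\le\eta\,\dist_{S^{-1}}(0,F(z))
\end{equation}
for all $z$ near $z^\star$. It is globally subregular if~\eqref{eq:ms} holds for all $z$. The choice of $S$ affects only $\eta$. If $f$ and $g$ are piecewise linear-quadratic (PLQ), then $F$ is subregular at every solution~\cite{Rob}.

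\subsection{Index sequences}\label{sec:laws}
Let $\nu$ be a shift-invariant probability measure on $[n]^{\mathbb Z}$ and let $\mathcal K\subseteq\mathbb N$ be infinite. We say that a sequence $(i_k)_{k\ge1}$ has \emph{limit law $\nu$ along $\mathcal K$} if, for every $N$ and every $\Xi\colon[n]^N\to\R$,
\begin{equation}\label{eq:law}
\frac1K\sum_{k=1}^K\Xi(i_k,\dots,i_{k+N-1})\longrightarrow\E_\nu\,\Xi\qquad(K\to\infty,\ K\in\mathcal K).
\end{equation}
By a diagonal argument, every sequence has a limit law along some $\mathcal K$. By the ergodic theorem, almost every path of a stationary ergodic process has the law of that process as its limit law along $\mathbb N$.

We call $\nu$ \emph{exchangeable} if it is a mixture of i.i.d.\ laws. An ergodic exchangeable law is i.i.d. An exchangeable law gives positive probability to $\{i_1=\dots=i_N\}$ for every $N$.

We write $\mathcal I$ for the $\sigma$-field of shift-invariant events. The \emph{past} at time $k$ is $\past_k=(\dots,i_{k-2},i_{k-1})$. Pasts form a compact product space $\Omega^-$, and a \emph{cylinder} in $\Omega^-$ is a set that depends on finitely many coordinates. Every $\mathcal I$-measurable variable agrees $\nu$-almost surely with a function of $\past_0$.

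\section{Algorithms}

\begin{assumption}\label{as}
The functions $f_i,g$ are proper, closed and convex, problem~\eqref{eq:prob} has a solution, and $0\in\operatorname{ri}(\dom f-A\dom g)$.
\end{assumption}
This is the assumption of~\cite{AFC}, and it implies $\Zs\ne\emptyset$. Algorithm~\ref{alg:spdhg} states SPDHG for an arbitrary index sequence.

\begin{algorithm}[h]
\caption{SPDHG~\cite{CERS}}\label{alg:spdhg}
\begin{algorithmic}
\STATE \textbf{Input:} $\tau,\sigma_i>0$, weights $\theta_i\ge0$, indices $(i_k)$, and $x^0$, $y^1=\bar y^1$.
\FOR{$k=1,2,\dots$}
\STATE $x^k=\prox_{\tau g}(x^{k-1}-\tau A^\top\bar y^k)$
\STATE $y^{k+1}_{i}=\prox_{\sigma_if_i^*}(y^k_i+\sigma_iA_ix^k)$ for $i=i_k$, and $y_i^{k+1}=y_i^k$ for $i\ne i_k$
\STATE $\bar y^{k+1}=y^{k+1}+\theta_{i_k}(y^{k+1}-y^k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

If block $i$ is used with frequency $p_i>0$, the standard parameters are $\theta_i=1/p_i$ and
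\begin{equation}\label{eq:rule}
\tau\sigma_i\|A_i\|^2\le\gamma^2p_i\quad(i\in[n]),\qquad 0<\gamma<1.
\end{equation}
With these parameters, i.i.d.\ indices of law $p$ and Assumption~\ref{as}, the iterates converge almost surely to a point of $\Zs$~\cite[Section~4.1]{AFC}.

Our variant is Algorithm~\ref{alg:new}. Its correction $v_t-u_t$ is the one that SPDHG applies when $\theta_i=n$. However, the values $\hat y_i^k$ do not replace $y_i^k$. The dual variable is instead updated in a second pass, at the average primal point of the epoch. The inner steps are also pulled slightly towards $x^k$.

\begin{algorithm}[h]
\caption{SPDHG with a deferred dual update}\label{alg:new}
\begin{algorithmic}
\STATE \textbf{Input:} $\tau,\sigma_i>0$ and $z^0=(x^0,y^0)$.
\FOR{epochs $k=0,1,\dots$}
\STATE Choose a permutation $\pi$ of $[n]$ and set $v_0=x^k$.
\FOR{$t=1,\dots,n$, with $i=\pi_t$,}
\STATE $u_t=\prox_{\tau g}\big(\frac{nv_{t-1}+x^k}{n+1}-\tau A^\top y^k\big)$
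\STATE $\hat y^k_i=\prox_{\sigma_if_i^*}(y_i^k+\sigma_iA_iu_t)$
\STATE $v_t=u_t-(n+1)\tau A_i^\top(\hat y_i^k-y_i^k)$
\ENDFOR
\STATE $\hat x^k=\frac1n\sum_{t=1}^nu_t$ and $x^{k+1}=\frac12(\hat x^k+v_n)$
\STATE $y_i^{k+1}=\prox_{\sigma_if_i^*}(y_i^k+\sigma_iA_i\hat x^k)$ for all $i$, in any order
\ENDFOR
\end{algorithmic}
\end{algorithm}

An epoch applies each $A_i$, $A_i^\top$ and $\prox_{\sigma_if_i^*}$ twice, and $\prox_{\tau g}$ $n$ times. We require
\begin{equation}\label{eq:rule2}
(n+1)\tau\sigma_i\|A_i\|^2\le\gamma^2\qquad(i\in[n])
\end{equation}
in one of two regimes:
\begin{itemize}
\item[(R)] the permutations are independent and uniform, and $\gamma=1/3$;
\item[(D)] the permutations are an arbitrary fixed sequence, and $\gamma=1/(3\sqrt n)$.
\end{itemize}
In regime (R), this is~\eqref{eq:rule} for $p_i=1/n$, up to an absolute constant.

\section{Divergence}

Our problems have the form
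\begin{equation}\label{eq:cex}
\min_x\ g(x)\quad\text{subject to}\quad A_ix=0,\ i\in[n],
\end{equation}
so that $f_i^*=0$. Replacing $x$ by $x/\sqrt\tau$, $y_i$ by $y_i/\sqrt{\sigma_i}$ and $A_i$ by $\sqrt{\tau\sigma_i}A_i$ reduces to $\tau=\sigma_i=1$. With $\kappa_i=1+\theta_i$ and $v^k=x^{k-1}-A^\top\bar y^k$, Algorithm~\ref{alg:spdhg} then reads
\begin{equation}\label{eq:iter}
x^k=\prox_g(v^k),\qquad y^{k+1}_{i_k}=y^k_{i_k}+A_{i_k}x^k,\qquad v^{k+1}=x^k-A^\top y^k-\kappa_{i_k}A^\top(y^{k+1}-y^k).
\end{equation}
Throughout this section we fix $a>0$ with
\begin{equation}\label{eq:a}
a\kappa_i\le\tfrac12\quad\text{and}\quad3a\le\gamma^2p_i\qquad(i\in[n]).
\end{equation}

The idea is as follows. A primal variable $u$ and a dual variable $w$ form an oscillator with a small frequency of order $\omega$, which the algorithm damps by only $O(\omega^2)$ per step. The remaining variables record the recent indices. The map $\prox_g$ reads this record and adds a small signal to $x^k$. The signal is a bet on the next index, and the payoff is added to $w$. If the indices are dependent, a favorable bet exists. It feeds the oscillator at a rate proportional to $\omega$, which exceeds the damping.

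\subsection{Averaging}

Let $\mathbb X$ be a finite-dimensional normed space. For $i\in[n]$, let $T_i\colon\mathbb X\times\R^2\to\mathbb X$ and $V_i\colon\mathbb X\times\R^2\to\R^2$ be Lipschitz and homogeneous of degree one. Assume that all maps $T_i(\cdot,Z)$ are contractions with a common factor $\beta<1$. For fixed $Z$ and a two-sided index sequence, the recursion $X_{k+1}=T_{i_k}(X_k,Z)$ has a unique bounded solution $X_k=X_\infty(\past_k,Z)$. Define the random vector field
\[
\bar V(Z)=\E_\nu\big[V_{i_0}(X_\infty(\past_0,Z),Z)\mid\mathcal I\big].
\]
The following lemma transfers instability of $\bar V$ to a discrete system. Its proof is in Section~\ref{sec:pfavg}.

\begin{lemma}\label{lem:avg}
Let $M$ be a constant and $c$ a bounded $\mathcal I$-measurable variable with $\E_\nu c>0$. Suppose that, for $\nu$-almost every sequence, there is $W\in C^2(\R^2\setminus\{0\})$ such that $W-\log|\cdot|$ is homogeneous of degree zero, $W$ and its first two derivatives are bounded by $M$ on the unit circle, and $\langle\nabla W,\bar V\rangle\ge c$.

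Then, for every $C$ and all sufficiently small $\omega>0$, there is $\varrho>0$ with the following property. If $(i_k)$ has limit law $\nu$ along $\mathcal K$, $|X_1|<|Z_1|$, and
\begin{equation}\label{eq:pert}
\begin{aligned}
|X_{k+1}-T_{i_k}(X_k,Z_k)|&\le C\omega\,(|X_k|+|Z_k|),\\
|Z_{k+1}-Z_k-\omega V_{i_k}(X_k,Z_k)|&\le C\omega^2(|X_k|+|Z_k|)
\end{aligned}
\end{equation}
for all $k\geq1$, then $|Z_K|\ge e^{\varrho K}$ for all large $K\in\mathcal K$.
\end{lemma}

\subsection{Recording the indices}

Take $r\ge0$, $\lambda_0=\frac14$, $\lambda_1,\dots,\lambda_r\in(0,\frac12)$, $\delta_0=1$ and $\delta_1=\dots=\delta_r=\delta\ge0$. Consider the linear system with state $s=(s^0,\dots,s^r)\in(\R^n)^{r+1}$, $d\in\R^n$, and inputs $u\in\R$, $\iota_k^l\in\R^n$:
\begin{equation}\label{eq:reg}
\begin{aligned}
\xi_k^l&=\lambda_ls_k^l+\iota_k^l,&\qquad \Delta_k&=a\Big(\sum_{l=0}^r\delta_l^2\xi_k^l+u\,e_{i_k}\Big),\\
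s_{k+1}^l&=\xi_k^l-d_k-\kappa_{i_k}\Delta_k,& d_{k+1}&=d_k+\Delta_k.
\end{aligned}
\end{equation}
The $n$ coordinates evolve separately. When $\delta=0$, the variables $s^1,\dots,s^r$ do not affect $(s^0,d)$ or each other.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(i)] Given $\lambda_1,\dots,\lambda_r$, there is a norm in which, for all small $\delta$, the $n$ maps $(s_k,d_k)\mapsto(s_{k+1},d_{k+1})$ are contractions with a common factor. Hence bounded inputs on $\mathbb Z$ have a unique bounded \emph{response}. It is a bounded linear function of the inputs, and it is continuous in $\delta$, uniformly over index sequences.
\item[(ii)] The response to $u=1$, $\iota=0$ has the form $s_k=\mathsf s(\past_k)$ with $\mathsf s$ continuous. If $\delta=0$, then $-\lambda_0s_k^0\in[0,1]^n$.
\item[(iii)] For each cylinder $\mathcal C\subseteq\Omega^-$, one can choose $r$ and $\lambda_1,\dots,\lambda_r$ so that, for $\delta=0$, the compact sets $\mathsf s(\mathcal C)$ and $\mathsf s(\Omega^-\setminus\mathcal C)$ are disjoint.
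\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=0$ and $\iota=0$. Write $\lambda=\lambda_0$, $\kappa=\kappa_{i_k}$ and $b=1-\lambda-a$. Since $a\le\frac12$, we have $b\ge\lambda$. For a fixed coordinate $j$, put
\[
c_k=u\one_{\{i_k=j\}},\qquad m_k=-\lambda s_k^0(j),\qquad \tilde m_k=(\lambda d_k(j)-am_k)/b.
\]
Then $\Delta_k(j)=a(c_k-m_k)$. With $\alpha=a\lambda(1-a\kappa)/b\in[a\lambda/2,a]$, substitution in~\eqref{eq:reg} gives
\begin{align*}
m_{k+1}&=(\lambda+a-a\lambda\kappa)\,m_k+b\,\tilde m_k+a\lambda\kappa\,c_k,\\
\tilde m_{k+1}&=(a-\alpha)\,m_k+(1-a)\,\tilde m_k+\alpha\,c_k.
\end{align*}
Both right-hand sides are convex combinations in which $c_k$ has weight at least $a\lambda/2$. For $u=0$, the norm $N_0=\max_j\max\{|m|,|\tilde m|\}$ of $(s^0,d)$ therefore contracts by the factor $1-a\lambda/2$. For $l\ge1$ we also have $\|s^l_{k+1}\|\le\frac12\|s_k^l\|+C_0N_0$, with a constant $C_0>0$. Thus the norm $\max\{N_0,\max_{l\ge1}\|s^l\|/(4C_0)\}$ contracts. This persists for small $\delta$ by continuity. The other claims in (i), and the continuity of $\mathsf s$, follow by writing the response as a geometrically convergent series. For $u=1$ the square $[0,1]^2$ is invariant for $(m,\tilde m)$, so the response lies in it. This proves (ii).

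For (iii), let $u=1$ and $\bar d_k=d_k+\kappa_{i_k}\Delta_k=d_{k+1}+\theta_{i_k}\Delta_k$. Then
\begin{equation}\label{eq:series}
s_k^l=-\sum_{t\ge0}\lambda_l^t\,\bar d_{k-1-t}.
\end{equation}
We first show that $(\bar d_k)_{k<0}$ determines the past. Suppose that two pasts give the same sequence, and mark the second by primes. By~\eqref{eq:series} they have the same $m_k$ for $k\le 0$. Put $D_k=(d_k(j)-d_k'(j))/a$. The update of $d$ and the equality $\bar d_k=\bar d_k'$ give, for $k<0$,
\[
D_k=D_{k+1}+c_k'-c_k,\qquad D_{k+1}=\theta_{i_k'}(c_k'-m_k)-\theta_{i_k}(c_k-m_k).
\]
Since $m_k\in[0,1]$, the second identity shows that $D_{k+1}\ge0$ if $c_k'-c_k=1$, and $D_{k+1}\le0$ if $c_k'-c_k=-1$. Hence
\begin{equation}\label{eq:count}
|D_k|=|D_{k+1}|+|c_k'-c_k|.
\end{equation}
The sequence $D_k$ is bounded for every $j$, so the two pasts differ at finitely many times. For very negative $k$ we thus have $i_k=i_k'$, and the second identity gives $D_{k+1}=0$. Now~\eqref{eq:count} forces $c_k=c_k'$ for all $k<0$ and all $j$. The pasts are equal.

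Distinct pasts therefore give distinct power series in~\eqref{eq:series} at $k=0$, and some value $\lambda_l\in(0,\frac12)$ separates them. The pairs separated by a given value form an open set. Finitely many of these sets cover the compact set $\mathcal C\times(\Omega^-\setminus\mathcal C)$, which proves (iii).
\end{proof}

\subsection{A favorable bet}

We define two bounded $\mathcal I$-measurable variables from~\eqref{eq:reg}. For the response to $u=1$, $\iota=0$, let
\[
\mu=a+\E_\nu[\Delta_0(i_0)\mid\mathcal I].
\]
Given $j\in[n]$ and a continuous $\varphi\colon\Omega^-\to\R$, take the response to $u=0$, $\iota_k^0=\varphi(\past_k)e_j$ and $\iota_k^l=0$ for $l\ge1$, and let
\[
\Gamma_j(\varphi)=\E_\nu[\Delta_0(i_0)\mid\mathcal I].
\]
The next lemma is the only place where dependence of the indices is used.

\begin{lemma}\label{lem:bet}
Let $\nu$ be not exchangeable, and let $Q\colon(0,\infty)\to(0,\infty)$ be continuous. There are $j$, a cylinder $\mathcal C$, and parameters $r,\lambda_l$ and $\delta>0$ with $r\delta^2\le1$, such that~\eqref{eq:reg} is contractive as in Lemma~\ref{lem:reg}(i) and
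\[
\mathsf s(\mathcal C)\cap\mathsf s(\Omega^-\setminus\mathcal C)=\emptyset,\qquad \mu\in[a/2,3a],\qquad\E_\nu[Q(\mu)\Gamma_j(\one_{\mathcal C})]\ne0.
\]
\end{lemma}

\begin{proof}
First take $\delta=0$. Then $\mu$ and $\Gamma_j$ do not depend on $r,\lambda_1,\dots,\lambda_r$, and $\mu\in[a,2a]$ by Lemma~\ref{lem:reg}(ii). Only coordinate $j$ is excited in the definition of $\Gamma_j$, so
\begin{equation}\label{eq:functional}
\E_\nu[Q(\mu)\Gamma_j(\varphi)]=a\,\E_\nu\big[Q(\mu)\one_{\{i_0=j\}}\,\xi_0^0(j)\big].
\end{equation}
Suppose that this vanishes for all $j$ and all indicators of cylinders. It is a bounded linear functional of $\varphi$, so it then vanishes for all continuous $\varphi$.

Let $\Lambda\colon\Omega^-\to\R$ be continuous and write $\Lambda_k=\Lambda(\past_k)$. In coordinate $j$, set
\[
\xi_k^0=\Lambda_k-\Lambda_{k-1},\qquad d_k=a\Lambda_{k-1},\qquad s_k^0=(1-a\kappa_{i_{k-1}})\xi_{k-1}^0-d_{k-1}.
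\]
This is a bounded solution of~\eqref{eq:reg} with $u=0$ and input $\xi_k^0-\lambda_0s_k^0$. That input is a fixed continuous function of $\past_k$. Hence $\E_\nu[Q(\mu)\one_{\{i_0=j\}}(\Lambda_0-\Lambda_{-1})]=0$. Applying this to the shifts of $\Lambda$ and summing yields
\[
\E_\nu\big[Q(\mu)\one_{\{i_0=j\}}\Lambda_0\big]=\E_\nu\big[Q(\mu)\one_{\{i_0=j\}}\Lambda_{-t}\big]\qquad(t\ge0).
\]
Let $P_j=\nu(i_0=j\mid\mathcal I)$. Averaging over $t$ and using the ergodic theorem, we obtain
\[
\E_\nu\big[Q(\mu)\one_{\{i_0=j\}}\Lambda_0\big]=\E_\nu\big[Q(\mu)\one_{\{i_0=j\}}\E_\nu[\Lambda_0\mid\mathcal I]\big]=\E_\nu\big[Q(\mu)P_j\Lambda_0\big].
\]
Here $\Lambda$ is arbitrary, while $P_j$ and $Q(\mu)>0$ are functions of the past. It follows that $\nu(i_0=j\mid\past_0)=P_j$. By stationarity this holds at every time. Conditionally on $(P_j)_j$ the indices are then i.i.d., so $\nu$ is exchangeable, a contradiction.

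Thus~\eqref{eq:functional} is nonzero for some $j$ and some $\varphi=\one_{\mathcal C}$. Choose $r$ and $\lambda_l$ by Lemma~\ref{lem:reg}(iii). By Lemma~\ref{lem:reg}(i), all the stated properties hold for small $\delta>0$.
\end{proof}

\subsection{Exponential divergence}

\begin{theorem}\label{thm:div}
Let $\nu$ be a shift-invariant law that is not exchangeable. Fix any $\tau,\sigma_i,p_i>0$, $\theta_i\ge0$ and $\gamma\in(0,1)$. There are a finite-dimensional problem~\eqref{eq:cex}, a nonempty open cone of initial points $(x^0,y^1)$, and $\varrho>0$ such that:
\begin{enumerate}
\item[(i)] $g$ is smooth and strongly convex, $F$ is globally metrically subregular, and Assumption~\ref{as} and~\eqref{eq:rule} hold;
\item[(ii)] for every initial point in the cone and every sequence $(i_k)$ with limit law $\nu$ along a set $\mathcal K$, Algorithm~\ref{alg:spdhg} satisfies
\[
\dist\big((x^K,y^K),\Zs\big)\ge e^{\varrho K}\qquad\text{for all large }K\in\mathcal K,
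\]
and both $x^K$ and the averages $\frac1K\sum_{k\le K}x^k$ are unbounded.
\end{enumerate}
The same holds with a convex PLQ function in place of the smooth strongly convex $g$.
\end{theorem}

\begin{proof}
We first choose the system~\eqref{eq:reg}, then the size $\eps$ of the bet, and finally $\omega$.

\medskip\noindent\textit{Step 1: the bet.}
Fix a nonzero $C^\infty$ function $\chi_1\ge0$ supported in $[1,2]$. Let $h(u,w)=u\chi_1(w/u)$ for $u>0$, and $h=0$ otherwise. For $\mu>0$ put
\[
Q_\mu(\phi)=\sin\phi\cdot h(\mu^{-1/2}\cos\phi,\sin\phi)\ge0,\qquad Q(\mu)=\frac1{2\pi}\int_0^{2\pi}Q_\mu(\phi)\,d\phi>0.
\]
Apply Lemma~\ref{lem:bet} with this $Q$, and write $\Gamma=\Gamma_j(\one_{\mathcal C})$. Take a compactly supported $C^\infty$ function $\chi$ that equals $1$ near $\mathsf s(\mathcal C)$ and $0$ near $\mathsf s(\Omega^-\setminus\mathcal C)$. With one more scalar variable $t$, define
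\[
\psi(u,t,s)=s^0(j)\,\chi(s/u)\,h(u,-t/2)\quad\text{if }u>0,\qquad\psi=0\quad\text{otherwise}.
\]
This function is homogeneous of degree two, and its support meets $\{u=0\}$ only at the origin. It is therefore $C^\infty$ away from the origin, and $\nabla\psi$ is globally Lipschitz. Since $\chi$ is locally constant near the range of $\mathsf s$, for all $(u,w)$ and all pasts $\past$ we have
\begin{equation}\label{eq:decode}
\nabla_s\psi\big(u,-2w,u\,\mathsf s(\past)\big)=h(u,w)\,\one_{\mathcal C}(\past)\,(e_j,0,\dots,0).
\end{equation}

\medskip\noindent\textit{Step 2: an unstable averaged system.}
Let $X=(t,s,d)$ and $Z=(u,w)$. For $\eps\in\R$, set
\[
\zeta=\tfrac12t+\eps\,\partial_t\psi,\qquad \xi^l=\lambda_ls^l+\eps\delta_l^{-2}\nabla_{s^l}\psi,\qquad\Delta=a\Big(\sum_l\delta_l^2\xi^l+ue_i\Big),
\]
with $\psi$ evaluated at $(u,t,s)$, and define
\[
T_i(X,Z)=\big(\zeta-w,\ (\xi^l-d-\kappa_i\Delta)_{l=0}^r,\ d+\Delta\big),\qquad V_i(X,Z)=\big(-w,\ au+\Delta(i)\big).
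\]
Let $|X|$ be the maximum of $|t|$ and the norm from Lemma~\ref{lem:reg}(i). The maps $T_i(\cdot,Z)$ are contractions for $\eps=0$, and hence for all small $|\eps|$.

For $\eps=0$, the bounded solution has $t_k=-2w$ and $s_k=u\,\mathsf s(\past_k)$. For small $\eps$, contractivity shows that it moves by $O(|\eps||Z|)$. Its $(s,d)$ part is the response of~\eqref{eq:reg} to $u$ and $\iota^l=\eps\delta_l^{-2}\nabla_{s^l}\psi$. By~\eqref{eq:decode} and the Lipschitz continuity of $\nabla\psi$,
\[
\iota_k=\eps\,h(u,w)\one_{\mathcal C}(\past_k)(e_j,0,\dots,0)+O(\eps^2|Z|).
\]
Linearity of the response now gives
\[
\bar V(u,w)=\big(-w,\ \mu u+\eps\Gamma h(u,w)+O(\eps^2|Z|)\big),
\]
with a nonrandom constant in the remainder. In the coordinates $(\sqrt\mu\,u,w)=\rho(\cos\phi,\sin\phi)$, the derivatives along $\bar V$ are
\[
\dot\rho/\rho=\eps\Gamma Q_\mu(\phi)+O(\eps^2),\qquad\dot\phi=\sqrt\mu+O(|\eps|).
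\]
Let $\Theta$ be the periodic function with $\Theta(0)=0$ and $\sqrt\mu\,\Theta'=Q(\mu)-Q_\mu$, and let $W=\log\rho+\eps\Gamma\Theta(\phi)$. Then, for a constant $C'$,
\[
\langle\nabla W,\bar V\rangle\ge c:=\eps\,\Gamma Q(\mu)-C'\eps^2.
\]
Since $\E_\nu[\Gamma Q(\mu)]\neq0$, we have $\E_\nu c>0$ for every small nonzero $\eps$ of the appropriate sign. The bounds on $W$ are uniform because $\Gamma$ is bounded and $\mu\in[a/2,3a]$. The hypotheses of Lemma~\ref{lem:avg} are satisfied.

\medskip\noindent\textit{Step 3: the optimization problem.}
Let $0<\omega\le\frac12$. Write $x=(x_u,x_t,x_0,\dots,x_r)\in\R^2\times(\R^n)^{r+1}$, take $\mathcal Y_i=\R^n\times\R$, and set
\[
A_ix=\sqrt a\,\Big(\sum_l\delta_lx_l,\ 0\Big)+\sqrt a\,\omega\,(x_u+x_t)\,(e_i,1).
\]
Then $\|A_i\|^2\le a(1+r\delta^2+4\omega^2)\le3a$, so~\eqref{eq:rule} follows from~\eqref{eq:a}.

Parametrize $v\in\mathcal X$ as $v=(u,\omega t,\omega\delta_0s^0,\dots,\omega\delta_rs^r)$ and define
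\[
\Psi(v)=\frac{1-\omega^2}2u^2+\omega^2\Big[\frac{u^2+t^2}4+\sum_l\frac{\lambda_l\delta_l^2}2\|s^l\|^2+\eps\psi(u,t,s)\Big].
\]
We have
\[
\frac12\|v\|^2-\Psi(v)=\omega^2\Big[\frac{u^2+t^2}4+\sum_l\frac{(1-\lambda_l)\delta_l^2}2\|s^l\|^2-\eps\psi(u,t,s)\Big].
\]
The two brackets do not involve $\omega$. Fix $\eps$ as in Step 2, small enough that both are strongly convex in $(u,t,s)$. Then $\Psi$ is strongly convex and $\nabla\Psi$ has Lipschitz constant less than $1$. Consequently
\[
g=\Psi^*-\tfrac12\|\cdot\|^2
\]
is smooth, strongly convex and homogeneous of degree two, and $\prox_g=(\nabla\Psi^*)^{-1}=\nabla\Psi$.

For the PLQ version, note that $g$ is half the squared gauge of the convex body $\{g\le\frac12\}$. Approximating this body by a polytope gives a convex PLQ function $\tilde g$, homogeneous of degree two and positive away from $0$, with $|g-\tilde g|\le\frac12\omega^4\|\cdot\|^2$. Let $x=\prox_g(v)$ and $\tilde x=\prox_{\tilde g}(v)$. Both have norm at most $\|v\|$, and strong convexity of the proximal objectives gives
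\[
\|x-\tilde x\|^2\le(g-\tilde g)(\tilde x)-(g-\tilde g)(x)\le\omega^4\|v\|^2.
\]
From now on $g$ denotes either function, so that $\|\prox_g(v)-\nabla\Psi(v)\|\le\omega^2\|v\|$.

Assumption~\ref{as} holds since $g$ is finite and is minimized at the feasible point $0$. Moreover, $\Zs=\{0\}\times\ker A^\top$. The operator $F$ is homogeneous, has closed graph and is invariant under translations by $\Zs$. On the unit sphere of $(\Zs)^\perp$, the function $\dist(0,F(\cdot))$ is positive and lower semicontinuous, so it has a positive minimum. This gives global subregularity and completes (i).

\medskip\noindent\textit{Step 4: SPDHG follows the unstable system.}
Given $y$, let $w=\sqrt a\sum_i\langle(e_i,1),y_i\rangle$, and let $\omega d$ be the first $n$ coordinates of $\sqrt a\sum_iy_i$. Then
\[
A^\top y=\omega\,(w,w,\delta_0d,\dots,\delta_rd).
\]
In this way $(v^k,y^k)$ defines $X_k=(t,s,d)$ and $Z_k=(u,w)$. Consider one step of~\eqref{eq:iter} with $i=i_k$, and put $E=|X_k|+|Z_k|$. The implied constants below do not depend on $\omega$. Differentiating $\Psi$ shows that $x^k$ has components
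\[
x_u=u+O(\omega^2E),\qquad x_t=\omega\zeta+O(\omega^2E),\qquad x_l=\omega\delta_l\xi^l+O(\omega^2E).
\]
Hence $\sqrt aA_ix^k=\omega(\Delta,au)+O(\omega^2E)$, and the dual update gives
\[
w_+=w+\omega(au+\Delta(i))+O(\omega^2E),\qquad d_+=d+\Delta+O(\omega E).
\]
The last equation of~\eqref{eq:iter} gives
\[
u_+=u-\omega w+O(\omega^2E),\qquad t_+=\zeta-w+O(\omega E),\qquad s_+^l=\xi^l-d-\kappa_i\Delta+O(\omega E).
\]
These are the relations~\eqref{eq:pert}, with $C$ independent of $\omega$. Fix $\omega$ small enough for Lemma~\ref{lem:avg}.

The condition $|X_1|<|Z_1|$ defines an open cone of initial points, which contains $x^0=(1,0,\dots,0)$, $y^1=0$. From this cone, $|Z_K|\ge e^{\varrho K}$ for large $K\in\mathcal K$. Since $v^k\in x^k+\partial g(x^k)$ and $\partial g$ has linear growth, $|Z_k|$ is at most a constant times $\|x^k\|+\|A^\top y^k\|$. It is thus at most a constant times $\dist((x^k,y^k),\Zs)$. Decreasing $\varrho$ gives the bound in (ii).

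Finally, if the averages of $x^k$ were bounded, then $x^k=O(k)$ and $y^k=O(k^2)$, contradicting this bound.
\end{proof}

\begin{corollary}\label{cor:main}
Fix $\tau,\sigma_i>0$, $\gamma\in(0,1)$ and a probability vector $p$ with positive entries, and let $\theta_i=1/p_i$. Consider all problems satisfying Assumption~\ref{as} and~\eqref{eq:rule}.
\begin{enumerate}
\item[(i)] Let $(i_k)$ be stationary and ergodic with marginal $p$. SPDHG converges almost surely on every such problem, from every initial point, if and only if the $i_k$ are independent. Otherwise it diverges exponentially with probability one on some problem, from an open cone of initial points.
\item[(ii)] The same divergence occurs under random reshuffling, and under any irreducible Markov chain on $[n]$ whose transition matrix has two different rows.
\item[(iii)] Let $(i_k)$ be a deterministic sequence whose constant runs have bounded length. Then the iterates are unbounded for some problem and initial point. This covers the cyclic order, the Herman--Meyer order and every concatenation of permutations of $[n]$.
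\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency in (i) is the result of~\cite{AFC} quoted after~\eqref{eq:rule}. For the other claims we apply Theorem~\ref{thm:div}, using the facts in Section~\ref{sec:laws}. An ergodic law that is not i.i.d.\ is not exchangeable, which gives (i). An irreducible chain, from any initial state, almost surely has its ergodic stationary law as limit law along $\mathbb N$. That law is i.i.d.\ only if all rows coincide. Under reshuffling, the law of large numbers gives a nonrandom limit law along $\mathbb N$, under which three consecutive indices are never equal. In (iii), every limit law gives probability zero to sufficiently long constant runs.
\end{proof}

\begin{remark}\label{rem:hilbert}
The problem in Theorem~\ref{thm:div} depends on the step sizes. In a Hilbert space, one problem serves for all of them. Indeed, relative changes of at most $\omega^2$ in $\tau$ and $\sigma_i$ are absorbed by the error terms of Step 4. Each example therefore works on an open set of step sizes, and countably many examples cover $(0,\infty)^{n+1}$. By reducing $\gamma$ we can make $\|A_i\|\le1$ in each. Their direct sum has the saddle point $0$. From a suitably scaled sum of the initial points, SPDHG diverges on it for all $\tau,\sigma_i>0$.
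\end{remark}

\section{Convergence}

We now analyze Algorithm~\ref{alg:new}. Throughout this section, Assumption~\ref{as} and~\eqref{eq:rule2} hold, in regime (R) or (D). In regime (D), all statements are deterministic. We write $\hat z^k=(\hat x^k,\hat y^k)$, let $\E_k$ denote expectation given the epochs before $k$, and use the metric
\[
\|z\|_S^2=\frac{2}{(n+1)\tau}\|x\|^2+\sum_{i=1}^n\frac1{\sigma_i}\|y_i\|^2.
\]
All results follow from an inequality for one epoch, proved in Section~\ref{sec:pfepoch}.

\begin{lemma}\label{lem:epoch}
There is a random variable $\mathcal E^k$ with $\E_k\mathcal E^k\le0$ such that, simultaneously for all $z\in\mathcal Z$,
\begin{equation}\label{eq:epoch}
\mathcal H(\hat z^k;z)+\tfrac14\|\hat z^k-z^k\|_S^2\le\tfrac12\|z^k-z\|_S^2-\tfrac12\|z^{k+1}-z\|_S^2+\mathcal E^k.
\end{equation}
\end{lemma}

For $\lambda>0$, let $J_\lambda=(I+\lambda S^{-1}F)^{-1}$. This map is firmly nonexpansive in $\|\cdot\|_S$, its fixed points are $\Zs$, and $\lambda^{-1}S(z-J_\lambda z)\in F(J_\lambda z)$. If~\eqref{eq:ms} holds at the point $J_\lambda z$, the triangle inequality gives
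\begin{equation}\label{eq:eb}
\dist_S(z,\Zs)\le(1+\eta/\lambda)\,\|z-J_\lambda z\|_S.
\end{equation}

\subsection{Almost sure convergence}

\begin{theorem}\label{thm:as}
Let $r_k=\|z^k-J_1z^k\|_S$. For every $z^\star\in\Zs$,
\begin{equation}\label{eq:fejer}
\E_k\|z^{k+1}-z^\star\|_S^2\le\|z^k-z^\star\|_S^2-\tfrac12\E_k\|\hat z^k-z^k\|_S^2\le\|z^k-z^\star\|_S^2-\tfrac16r_k^2.
\end{equation}
Almost surely, $z^k$ converges to a point $z^\infty\in\Zs$.
\end{theorem}

\begin{proof}
The first inequality is~\eqref{eq:epoch} at $z=z^\star$, where $\mathcal H\ge0$. Next take $z=J_1z^k$. By~\eqref{eq:subgrad},
\[
\mathcal H(\hat z^k;z)\ge\langle z^k-z,\hat z^k-z\rangle_S\ge r_k^2-r_k\|\hat z^k-z^k\|_S.
\]
With $b=(\E_k\|\hat z^k-z^k\|_S^2)^{1/2}$, inequality~\eqref{eq:epoch} gives $\frac12r_k^2+\frac14b^2\le r_kb$. Hence $b\ge(2-\sqrt2)r_k$, so $b^2\ge r_k^2/3$. This proves~\eqref{eq:fejer}.

By~\eqref{eq:fejer} and~\cite[Proposition~2.3]{CP}, almost surely $\sum_kr_k^2<\infty$ and $\|z^k-z^\star\|_S$ converges for all $z^\star\in\Zs$ simultaneously. The sequence is then bounded. Since $J_1$ is continuous and $r_k\to0$, each cluster point lies in $\Zs$. The distance to such a point converges, and its limit must be $0$.
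\end{proof}

\subsection{Linear convergence}

\begin{theorem}\label{thm:lin}
Let $d_k=\dist_S(z^k,\Zs)$.
\begin{enumerate}
\item[(i)] If~\eqref{eq:ms} holds globally, then $\E d_k^2\le\big(1-\frac1{6(1+\eta)^2}\big)^kd_0^2$.
\item[(ii)] If $F$ is metrically subregular at every solution, then almost surely $d_k^2=O\big(\big(1-\frac1{6(1+\eta)^2}\big)^k\big)$, where $\eta$ is a subregularity constant at $z^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Firm nonexpansiveness gives $r_k\le d_k$. Let $\rho_k=r_k^2/(6d_k^2)\le\frac16$, with $\rho_k=\frac16$ if $d_k=0$. Taking $z^\star$ to be the projection of $z^k$ in~\eqref{eq:fejer} gives $\E_kd_{k+1}^2\le(1-\rho_k)d_k^2$. By~\eqref{eq:eb}, $\rho_k\ge\frac1{6(1+\eta)^2}$ whenever~\eqref{eq:ms} holds at $J_1z^k$. This proves (i).

In (ii), the same lower bound holds for all large $k$, because $J_1z^k\to z^\infty$. The process $d_k^2/\prod_{l<k}(1-\rho_l)$ is a nonnegative supermartingale. It is therefore almost surely bounded, which gives the claim.
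\end{proof}

The step sizes do not involve $\eta$. Part (ii) applies to all PLQ problems, without a compactness assumption on the domains.

\subsection{Sublinear convergence}

\begin{theorem}\label{thm:gap}
Let $z_{av}^K=\frac1K\sum_{k=0}^{K-1}\hat z^k$. For every $\mathcal B\subseteq\mathcal Z$,
\begin{equation}\label{eq:gap}
\E\big[G_{\mathcal B}(z_{av}^K)\big]\le\frac1{2K}\sup_{z\in\mathcal B}\|z^0-z\|_S^2.
\end{equation}
If~\eqref{eq:ms} holds globally and $K\ge2$, then also
\begin{equation}\label{eq:restart}
\E\dist_S^2(z_{av}^K,\Zs)\le\frac{18\eta}K\dist_S^2(z^0,\Zs).
\end{equation}
\end{theorem}

\begin{proof}
Summing~\eqref{eq:epoch} and using convexity gives, for all $z$,
\begin{equation}\label{eq:sum}
K\,\mathcal H(z_{av}^K;z)\le\tfrac12\|z^0-z\|_S^2+\sum_{k<K}\mathcal E^k.
\end{equation}
The last sum does not depend on $z$. Taking the supremum and then the expectation proves~\eqref{eq:gap}.

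For~\eqref{eq:restart}, let $z^\star$ be the projection of $z^0$ onto $\Zs$. By~\eqref{eq:fejer}, $\E\|z^k-z^\star\|_S^2\le d_0^2$ and $\sum_k\E\|\hat z^k-z^k\|_S^2\le2d_0^2$. Hence
\[
\big(\E\|z_{av}^K-z^\star\|_S^2\big)^{1/2}\le d_0\big(1+\sqrt{2/K}\big)\le2d_0.
\]
Take $z=J_\eta z_{av}^K$ in~\eqref{eq:sum}. Nonexpansiveness gives $\E\|z^0-z\|_S^2\le9d_0^2$. By~\eqref{eq:subgrad} and~\eqref{eq:eb},
\[
\mathcal H(z_{av}^K;z)\ge\eta^{-1}\|z_{av}^K-z\|_S^2\ge(4\eta)^{-1}\dist_S^2(z_{av}^K,\Zs).
\]
Taking expectations in~\eqref{eq:sum} finishes the proof.
\end{proof}

\begin{remark}
Suppose that $\|x-x^0\|\le D_x$ and $\|y-y^0\|\le D_y$ on $\mathcal B$. In regime (R), balancing $\tau$ against a common $\sigma$ makes the right-hand side of~\eqref{eq:gap} at most $3\sqrt2\max_i\|A_i\|D_xD_y/K$. For an average of $n$ convex $1$-Lipschitz functions on the unit ball, take $A_i=I$, $z^0=0$, $D_x=1$ and $D_y=n^{-1/2}$. An expected objective error $\epsilon$ then costs $O(n+\sqrt n/\epsilon)$ proximal evaluations. For $\epsilon$ below a constant multiple of $n^{-1/2}$, this matches the high-dimensional lower bound of~\cite{WS}, which holds for randomized methods that choose their indices freely.

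If $\eta$ is known, then~\eqref{eq:restart} shows that restarting from the average every $\max\{2,\lceil36\eta\rceil\}$ epochs halves the expected squared distance. The number of epochs per digit is then $O(1+\eta)$.
\end{remark}

\section{Related works}

\textit{Independent sampling.}
SPDHG was introduced in~\cite{CERS}, and~\cite{AFC} is the closest work to this paper. Later analyses treat general random subsets of blocks~\cite{GDE}, adaptive step sizes~\cite{CDEST}, and sampling of both primal and dual blocks~\cite{XL}. In these works the draws at different iterations are independent. The term ``arbitrary sampling'' refers to the law of a single draw. Corollary~\ref{cor:main} shows that, for serial stationary ergodic sampling, the independence hypothesis of~\cite{AFC} cannot be weakened.\\[2mm]
\textit{Sampling without replacement.}
Nagaraj, Jain and Netrapalli~\cite{NJN} bound the bias of reshuffling by coupling two permutations that differ by a swap; see also~\cite{SKM}. The proof of Lemma~\ref{lem:epoch} uses their coupling. Liu~\cite{Liu} showed that reshuffled gradient steps on smooth convex sums allow step sizes independent of $n$. Li and Sun~\cite{LiSun} showed that permuted coordinate descent matches independent sampling on smooth strongly convex functions. For saddle point problems, Chae, Yun and Kim~\cite{CYK} proved that shuffled stochastic extragradient can diverge and repaired it by flip-flop shuffling and anchoring. In their example the method also fails with replacement, whereas our divergence is caused by the dependence alone. The survey~\cite{Emm} collects the known rates.\\[2mm]
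\textit{Cyclic splitting methods.}
The cyclic three-block extension of ADMM can diverge on a linear system~\cite{CHYY}, while random permutations make its expected iterates converge on nonsingular linear systems~\cite{SLY}. Convergent cyclic methods for monotone problems use diminishing steps or a form of strong monotonicity~\cite{CWY}, or an extrapolation designed for the cyclic order~\cite{SD}. None of these results decides the behavior of SPDHG.\\[2mm]
\textit{Origins of the techniques.}
Lemma~\ref{lem:avg} is a version of the averaging principle~\cite{SVM}. The betting viewpoint goes back to Schnorr and Stimm~\cite{SS}, who showed that a finite automaton can gain exponentially on any sequence that is not normal. Here the bettor must be realized by the proximal map of a convex function. Algorithm~\ref{alg:new} borrows the epoch structure of SVRG~\cite{JZ} and the pull towards a snapshot from~\cite{AM}. Inequality~\eqref{eq:epoch} has the form familiar from hybrid proximal extragradient methods~\cite{SolS}. Restarting averaged iterates under an error bound is due to~\cite{AHLL,Fer}.

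\section{Conclusions and open questions}

No step size rule based only on $\|A_i\|$ and the sampling makes SPDHG convergent under dependent ergodic sampling. Convergence without replacement can be restored, at the complexity of independent sampling, by deferring the dual update to the end of each epoch.

Our counterexamples are designed for the purpose, and their growth rate $\varrho$ may be very small. They do not show that shuffled SPDHG fails on typical imaging problems. Three questions remain.
\begin{itemize}
\item Can reshuffled SPDHG diverge almost surely on a linear program for arbitrarily small $\gamma$? Our PLQ objective is not polyhedral.
\item Does any deterministic sequence make SPDHG converge on all problems? By Theorem~\ref{thm:div}, all its limit laws would have to be exchangeable.
\item Can the second pass of Algorithm~\ref{alg:new} be removed while keeping the step sizes of regime (R)?
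\end{itemize}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:avg}}\label{sec:pfavg}

\begin{proof}
We have $|T_i(X,Z)|\le\beta|X|+C_1|Z|$ for a constant $C_1$. Put $R=(C_1+1)/(1-\beta)\geq1$. If $|X_k|\le R|Z_k|$, then~\eqref{eq:pert} gives, for a constant $C_2$ and all small $\omega$,
\begin{equation}\label{eq:cone}
|Z_{k+1}-Z_k|\le C_2\omega|Z_k|,\qquad|X_{k+1}|\le\big(R-1+C(R+1)\omega\big)|Z_k|\le R|Z_{k+1}|.
\end{equation}
Call a trajectory \emph{admissible} if it satisfies~\eqref{eq:pert} and starts with $Z\ne0$ and $|X|\le R|Z|$. By~\eqref{eq:cone}, every segment of an admissible trajectory is admissible.

For $|Z|=1$ and $|X|\le R$, define the frozen trajectory by $\tilde X_1=X$ and $\tilde X_{l+1}=T_{i_l}(\tilde X_l,Z)$. Let
\[
e_L=\sup_{|Z|=1,\ |X|\le R}\Big|\frac1L\sum_{l=1}^LV_{i_l}(\tilde X_l,Z)-\bar V(Z)\Big|.
\]
Contractivity gives $|\tilde X_l-X_\infty(\past_l,Z)|=O(\beta^{l-1})$, uniformly in $X$. For each fixed $Z$, the ergodic theorem thus shows that the difference above tends to $0$ almost surely, uniformly in $X$. This difference is bounded and Lipschitz in $Z$, uniformly in $L$. Using finite nets of the circle, we get $e_L\to0$ almost surely, and hence in mean. Fix $L$ with $M\E_\nu e_L\le\frac12\E_\nu c$.

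Consider an admissible trajectory. By homogeneity assume $|Z_1|=1$. For $l\le L+1$, induction gives $|Z_l-Z_1|+|X_l-\tilde X_l|=O(\omega)$, where $\tilde X$ is frozen at $(X_1,Z_1)$ and constants may depend on $L$. Therefore
\[
Z_{L+1}=Z_1+\omega\sum_{l=1}^LV_{i_l}(\tilde X_l,Z_1)+O(\omega^2).
\]
For $\nu$-almost every index sequence, Taylor's formula yields
\[
W(Z_{L+1})-W(Z_1)\ge\omega L(c-Me_L)-C_3\omega^2,
\]
with a nonrandom $C_3$ independent of $\omega$. Since $\bar V$ and $c$ are shift-invariant, the same $W$ serves on consecutive blocks of length $L$.

Let $N=BL$. For a word in $[n]^N$, let $\Xi$ be the infimum of $\log(|Z_{N+1}|/|Z_1|)$ over admissible trajectories driven by this word. It is finite by~\eqref{eq:cone}. Sum the last inequality over $B$ blocks, use $|W-\log|\cdot||\le M$, and take expectations:
\[
\E_\nu\Xi\ge B\big(\tfrac12\omega L\,\E_\nu c-C_3\omega^2\big)-2M.
\]
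For small $\omega$ the bracket is positive, and we choose $B$ so that $\E_\nu\Xi>0$.

For the trajectory in the lemma, $\log|Z_{k+N}|-\log|Z_k|\ge\Xi(i_k,\dots,i_{k+N-1})$ for every $k$. Sum this over $k\le K$. By~\eqref{eq:cone}, the left-hand side becomes $N\log|Z_K|+O(1)$. Now~\eqref{eq:law} gives the claim with $\varrho=\E_\nu\Xi/(2N)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:epoch}}\label{sec:pfepoch}

\begin{proof}
Rescale the variables so that $(n+1)\tau=\sigma_i=1$. Then $\|A_i\|\le\gamma$ and $\|z\|_S^2=2\|x\|^2+\|y\|^2$. We drop the index $k$ from $\hat x,\hat y,\mathcal E$ and $\E_k$. We may assume $z\in\dom g\times\dom f^*$, since $\mathcal H=-\infty$ otherwise. Define
\[
\phi_i(u)=\max_{y_i}\Big\{\langle A_iu,y_i-y_i^k\rangle-f_i^*(y_i)-\tfrac12\|y_i-y_i^k\|^2\Big\},\qquad\Phi=\sum_i\phi_i.
\]
The maximizer is $\prox_{f_i^*}(y_i^k+A_iu)$. So $\phi_i$ is convex with a $\gamma^2$-Lipschitz gradient, and
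\begin{equation}\label{eq:Gt}
v_t=u_t-G_t,\qquad G_t:=\nabla\phi_{\pi_t}(u_t)=A_{\pi_t}^\top(\hat y_{\pi_t}-y^k_{\pi_t}),\qquad\sum_t\|G_t\|^2\le\gamma^2\|\hat y-y^k\|^2.
\end{equation}

\medskip\noindent\textit{A pathwise inequality.}
Let $\ell(u)=g(u)+\langle Au,y^k\rangle$. The point $u_t$ minimizes the $(n+1)$-strongly convex function $\ell(u)+\frac12\|u-x^k\|^2+\frac n2\|u-v_{t-1}\|^2$. Thus
\[
\frac{\ell(u_t)-\ell(x)}n\le\frac{\|x^k-x\|^2-\|u_t-x^k\|^2-\|u_t-x\|^2}{2n}+\frac{\|v_{t-1}-x\|^2-\|u_t-x\|^2}2.
\]
Add the identity $2\langle G_t,u_t-x\rangle=\|u_t-x\|^2-\|v_t-x\|^2+\|G_t\|^2$, divided by two, and sum over $t$. Put $\mathcal V=\frac1n\sum_t\|u_t-\hat x\|^2$, so that $\frac1n\sum_t\|u_t-x'\|^2=\|\hat x-x'\|^2+\mathcal V$ for every $x'$. Using convexity of $\ell$ and $\frac12\|v_n-x\|^2+\frac12\|\hat x-x\|^2\ge\|x^{k+1}-x\|^2$, we obtain
\begin{equation}\label{eq:primal}
\ell(\hat x)-\ell(x)+\sum_t\langle G_t,u_t-x\rangle\le\|x^k-x\|^2-\|x^{k+1}-x\|^2-\tfrac12\|\hat x-x^k\|^2-\mathcal V+\tfrac12\sum_t\|G_t\|^2.
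\end{equation}
Each block is visited once, so the definition of $\phi_i$ gives
\begin{equation}\label{eq:ident}
-\ell(x)+\sum_t\langle G_t,u_t-x\rangle=\sum_t\phi_{\pi_t}(u_t)-\mathcal L(x,\hat y)+\tfrac12\|\hat y-y^k\|^2.
\end{equation}
The maximum defining $\Phi(\hat x)$ is attained at $y^{k+1}$. By strong concavity,
\begin{equation}\label{eq:dual}
\ell(\hat x)+\Phi(\hat x)\ge\mathcal L(\hat x,y)-\tfrac12\|y^k-y\|^2+\tfrac12\|y^{k+1}-y\|^2.
\end{equation}
Substituting~\eqref{eq:ident} and~\eqref{eq:dual} in~\eqref{eq:primal} gives~\eqref{eq:epoch} with
\[
\mathcal E=\mathcal D+\tfrac12\sum_t\|G_t\|^2-\tfrac14\|\hat y-y^k\|^2-\mathcal V,\qquad\mathcal D=\Phi(\hat x)-\sum_t\phi_{\pi_t}(u_t).
\]

\medskip\noindent\textit{Regime (D).}
Here $n\gamma^2=\frac19$. By smoothness, the Cauchy--Schwarz inequality and~\eqref{eq:Gt},
\[
\mathcal D\le\sum_t\Big(\|G_t\|\|\hat x-u_t\|+\frac{\gamma^2}2\|\hat x-u_t\|^2\Big)\le\tfrac13\|\hat y-y^k\|\sqrt{\mathcal V}+\tfrac1{18}\mathcal V\le\tfrac16\|\hat y-y^k\|^2+\tfrac29\mathcal V.
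\]
Since $\frac16+\frac{\gamma^2}2<\frac14$, we get $\mathcal E\le0$.

\medskip\noindent\textit{Regime (R).}
By convexity,
\[
\mathcal D\le\frac1n\sum_{s,t=1}^n\big(\phi_{\pi_s}(u_t)-\phi_{\pi_t}(u_t)\big).
\]
The point $u_t$ depends only on $\pi_1,\dots,\pi_{t-1}$, so the terms with $s\ge t$ have mean zero. For $s<t$, let $u_t^{st}$ be the iterate obtained after swapping positions $s$ and $t$ in $\pi$, and put $\delta_{st}=\|u_t^{st}-u_t\|$. The swap preserves the law of $\pi$, so $\E\phi_{\pi_s}(u_t)=\E\phi_{\pi_t}(u_t^{st})$. Smoothness then gives
\begin{equation}\label{eq:swap}
\E\mathcal D\le\frac1n\sum_{s<t}\E\Big[\|G_t\|\delta_{st}+\frac{\gamma^2}2\delta_{st}^2\Big].
\end{equation}
The two runs have the same $u_s$ and use the same indices in steps $s+1,\dots,t-1$. The proximal step is nonexpansive. So is $I-\nabla\phi_i$, because $\phi_i$ is convex and $\gamma^2\le2$. Hence
\[
\delta_{st}\le\|b_{\pi_s}-b_{\pi_t}\|,\qquad b_i:=\nabla\phi_i(u_s).
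\]
Condition on $\pi_1,\dots,\pi_{s-1}$, and let $U$ be the set of the $m=n-s+1$ unused indices. The conditional mean of $\sum_{t>s}\delta_{st}^2$ is at most
\[
\frac1m\sum_{i,j\in U}\|b_i-b_j\|^2\le2\sum_{i\in U}\|b_i\|^2,
\]
which is $2m$ times the conditional mean of $\|G_s\|^2$. With $D=\sum_t\E\|G_t\|^2$, it follows that $\frac1n\sum_{s<t}\E\delta_{st}^2\le2D$. The Cauchy--Schwarz inequality in~\eqref{eq:swap} gives $\E\mathcal D\le(\sqrt2+\gamma^2)D$. Finally, by~\eqref{eq:Gt} and $\gamma^2=\frac19$,
\[
\E\mathcal E\le\Big[\frac19\Big(\sqrt2+\frac19+\frac12\Big)-\frac14\Big]\E\|\hat y-y^k\|^2\le0.\qedhere
\]
\end{proof}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
 & Method & Indices & Bound on $\tau\sigma_i\|A_i\|^2$ & Result\\ \hline
\cite{AFC} & SPDHG & i.i.d. & $<1/n$ & converges$^*$\\ \hline
This paper & SPDHG & ergodic, not i.i.d. & any positive bound & can diverge\\ \hline
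This paper & SPDHG & reshuffled or fixed permutations & any positive bound & can diverge\\ \hline
This paper & Algorithm~\ref{alg:new} & reshuffled & $1/(9(n+1))$ & converges$^*$\\ \hline
This paper & Algorithm~\ref{alg:new} & any permutations & $1/(9n(n+1))$ & converges$^*$\\ \hline
\end{tabular}
\caption{Guarantees for equal block frequencies. $^*$Almost sure convergence, $\mathcal O(1/k)$ expected gap, and a linear rate under metric subregularity.}\label{tab}
\end{table}

\end{document}
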